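\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\vol}{\operatorname{vol}}

\title{Polylogarithmic Density Implies\\ Optimal Amortized Decremental Biconnectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized data structure for decremental biconnectivity in an arbitrary graph with $n$ vertices and $m$ edges. Preprocessing and all edge deletions together take $O(m+n\polylog n)$ time. Queries for pairwise biconnectivity and for the nearest separating cutvertex take $O(1)$ worst-case time. Thus the optimal bound that Holm and Rotenberg derived from good $r$-divisions holds, with no structural assumption, for every graph whose average degree exceeds a fixed power of $\log n$.

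The main tool is a sparse certificate for $k$-vertex connectivity that is maintained, for every $k$, in $O(m)+n(k\log n)^{O(1)}$ total time. We also improve the best known bound at every smaller average degree that tends to infinity.
\end{abstract}

\section{Introduction}

In a \emph{decremental graph problem}, a graph is given at the start, its edges are deleted one at a time, and queries about the current graph must be answered along the way. The queries in this paper concern \emph{biconnectivity}. Are two vertices joined by two internally disjoint paths? If they are connected but not biconnected, which of the cutvertices between them comes first?

When nothing is deleted, depth-first search finds all blocks in linear time~\cite{Tarjan}. When edges are both inserted and deleted, even connectivity needs $\Omega(\log n)$ time per operation~\cite{PD}. Holm and Rotenberg~\cite{HR} asked whether deletions alone can be handled in constant amortized time in general graphs, and proved that they can when the graph comes with good $r$-divisions. For other graphs, however dense, the best published bound we know of is that of the fully dynamic structure of Holm, Nadara, Rotenberg, and Soko{\l}owski~\cite{HNRS}. Its amortized update time is $O(t(n))$, where throughout the paper
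\[
t(n)=\log^2 n\,(\log\log n)^2 .
\]

We show that density can take the place of $r$-divisions. Table~\ref{tab} compares the bounds.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
graph class & \emph{previous} & \textbf{this paper}\\
\hline
with good $r$-divisions & $O(1)$~\cite{HR} & \\
\hline
any graph with $m\ge n\log^{28}n$ & $O(t(n))$~\cite{HNRS} & $\mathbf{O(1)}$\\
\hline
any graph with $m\ge n\log^{1+\varepsilon}n$ & $O(t(n))$~\cite{HNRS} & $\mathbf{O(\log n)}$\\
\hline
any graph with $m=\omega(n)$ & $O(t(n))$~\cite{HNRS} & $\mathbf{o(t(n))}$\\
\hline
\end{tabular}
\caption{Total update time for decremental biconnectivity, divided by $m$. The previous bounds are deterministic and the new ones are randomized. All new bounds come with constant query time.}
\label{tab}
\end{table}

\paragraph{Decremental connectivity} is known to take linear total time in two quite different settings. One is that of graphs with small separators, where the planar case is due to {\L}\k{a}cki and Sankowski~\cite{LS}. The other is that of graphs with many edges. Thorup~\cite{Thorup} reached linear time for $m=\Omega(n^2)$, and Aamand, Karczmarz, {\L}\k{a}cki, Parotsidis, Rasmussen, and Thorup~\cite{AKL} gave a Monte Carlo algorithm with total time $O(m+n\log^7n)$ for connectivity and $2$-edge connectivity. Both of these works maintain a sparse subgraph that preserves small edge cuts. Such a subgraph may have cutvertices that the graph does not have, so it does not determine biconnectivity.

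\paragraph{A suitable pair of $r$-divisions} is the hypothesis of the main theorem of~\cite{HR}. It consists of a coarse partition $\mathcal A$ of the edges into regions with at most $r_1=\polylog n$ vertices, and a refinement $\mathcal R$ into regions with at most $r_2=(\log\log n)^{O(1)}$ vertices. The number of vertices that a region shares with others, its \emph{boundary}, must be $O(r_1/(t(n)\log n))$ in $\mathcal A$ and $O(r_2/(t(r_1)\log r_1))$ in $\mathcal R$, and there must be $O(n/r_1)$ and $O(n/r_2)$ regions, respectively. Given such a pair, \cite{HR} achieves $O(m+n)$ total time and constant query time. Minor-free graphs have such pairs. Expanders do not, and neither does any graph with $m\ge n\log n$.

\paragraph{Our results.} The main theorem makes no assumption on the graph.

\begin{theorem}\label{thm:main}
There is a Monte Carlo data structure for graphs with $n$ vertices and $m$ edges that, with high probability, performs its preprocessing and any sequence of edge deletions in $O(m+n\log^{28}n)$ total time, and correctly answers all queries for pairwise biconnectivity and for the nearest cutvertex. Each query takes $O(1)$ worst-case time.
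\end{theorem}

We have not tried to optimize the exponent. Theorem~\ref{thm:main} and the theorem of~\cite{HR} have a common generalization, given as Corollary~\ref{cor:hybrid}.

The core of the proof works for cuts of every size. A spanning subgraph $H$ of $G$ is a \emph{$k$-certificate} of $G$ if, for every set $\Phi$ of fewer than $k$ vertices and edges, $H-\Phi$ and $G-\Phi$ have the same connected components.

\begin{theorem}\label{thm:cert}
Let $1\le k\le n$. There is a Monte Carlo algorithm that, for any sequence of edge deletions fixed in advance, with high probability maintains a $k$-certificate $H$ of $G$ in $O(m+nk^{10}\log^{27}n)$ total time. An edge leaves $H$ only when it is deleted from $G$, and $O(nk^9\log^{25}n)$ edges are ever in $H$.
\end{theorem}

The constant in front of $m$ does not depend on $k$. For graphs below the threshold of Theorem~\ref{thm:main}, a simpler method gives the last two rows of Table~\ref{tab}.

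\begin{theorem}\label{thm:low}
The queries of Theorem~\ref{thm:main} can be answered in $O(1)$ worst-case time, without errors, in expected total update time $O\big(m\log n+n\,t(n)\log^2(2+m/n)\big)$.
\end{theorem}

These results fall short of the statement one would most like, namely total time $O(m+n)$ for every graph. We neither prove nor refute it. For graphs of constant average degree without good $r$-divisions we obtain no improvement.

\subsection{Techniques}

We can spend polylogarithmic time on each vertex but only constant time on a typical edge. The known sampling certificates for vertex connectivity~\cite{GMT,AS} take spanning forests of many random induced subgraphs. Each edge lies in $\Omega(\log n)$ of them, which is already too expensive.

We instead sample $k$ disjoint small sets of vertices, called \emph{hubs}. If the two ends of an edge are joined through the hubs of each of the $k$ sets, then the edge can be left out of the certificate. Few edges touch a hub, so these can be given to ordinary dynamic data structures. The task is to notice when one of the other edges loses one of its $k$ detours, without looking at it.

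The first difficulty is that linear sketches can list the edges of a cut cheaply only when the cut is small, whereas a single random sample may fall apart along a large cut. We therefore add the hubs in $O(\log n)$ layers. Each layer acts as a \emph{filter}: it reads a sequence of deletions and passes it on, with a few edges deleted earlier than they were asked for. The output of a filter is so well structured that the cuts met by the next filter have short descriptions. A union bound then shows that these cuts are small.

The second difficulty is that a small vertex cut can be crossed by many edges. When a piece splits in two, a few vertices are attached to both sides. We keep these on the larger side and give up all their edges to the smaller side. As the graph is simple, this costs only polylogarithmically many edges per vertex of the smaller side. The rest of the cut is small, and one sketch per vertex, shared by all filters, suffices to list it.

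\paragraph{Related techniques.} The closest earlier work is~\cite{AKL}. From it we take the plan of using logarithmically many samples so that only small cuts need to be found, and the use of XOR sketches~\cite{AGM,KKM} to find them in constant time per edge. A related process, with a growing sample inside a shrinking graph, appears in~\cite{HKTZZ}. Building disjoint connected dominating sets from layers of sampled vertices is due to Censor-Hillel, Ghaffari, and Kuhn~\cite{CGK}, for static graphs of high vertex connectivity. What is new here is the filter, which keeps such sets connected and dominating in an arbitrary decremental graph, and the analysis of its cuts. Theorem~\ref{thm:low} adapts Thorup's scheme~\cite{Thorup} to blocks, using the sampling argument of Karger, Klein, and Tarjan~\cite{KKT}.

\paragraph{Paper outline.} Section~\ref{sec:prelim} fixes terminology and lists the results we cite. Section~\ref{sec:filter} defines filters, and Section~\ref{sec:random} shows that random filters meet only small cuts. Section~\ref{sec:cert} assembles them and proves Theorem~\ref{thm:cert}. Section~\ref{sec:query} adds the queries and proves Theorem~\ref{thm:main}. Section~\ref{sec:concl} draws consequences, and Appendix~\ref{sec:low} proves Theorem~\ref{thm:low}.

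\section{Preliminaries}\label{sec:prelim}

Graphs are simple and undirected. We write $N[X]$ for the set of vertices in or adjacent to $X$. The model is the word RAM with $\Theta(\log n)$-bit words and constant-time random words. Edges are numbered, and a deletion names its edge by number. A \emph{decremental graph} is a graph with a fixed sequence of edge deletions. Its \emph{states} are the graphs obtained after each prefix of the sequence.

\emph{With high probability} (whp) means with probability at least $1-n^{-\gamma}$, for any desired constant $\gamma$. We assume that $n$ is large and put $\lambda=\lceil C\ln n\rceil$, where $C$ is a large constant depending on $\gamma$. We use the Chernoff bound in this form: if $Z$ is a sum of independent variables with values in $[0,b]$ and $z\ge6\,\mathbb E[Z]$, then $\Pr[Z\ge z]\le2^{-z/b}$.

In Theorems~\ref{thm:main} and~\ref{thm:low}, the deletions may depend on earlier answers. Correct answers are determined by the current graph, so up to the first wrong answer such an adversary follows a sequence that is independent of our random choices. It is therefore enough to consider fixed sequences.

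Two distinct vertices lie in a common \emph{block} if they are connected and no third vertex separates them. The blocks are the maximal sets of at least two vertices that are pairwise related in this way. A block with two vertices is a bridge. Two vertices are \emph{biconnected} if they lie in a common block with at least three vertices. If $u$ and $v$ are connected but have no common block, the \emph{nearest cutvertex} is the vertex separating them that comes first on every path from $u$ to $v$. The \emph{BC-forest} has a node for each vertex and each block, and joins each block to its vertices.

We use the following data structures, all of which are deterministic.

\begin{lemma}[\cite{HDT}]\label{lem:hdt}
Connectivity can be maintained under edge insertions and deletions in $O(\log^2n)$ amortized time per operation.
\end{lemma}

\begin{lemma}[{\cite[Theorem 1]{HNRS}}]\label{lem:hnrs}
Edge insertions, edge deletions, and the following query can be supported in $O(t(n))$ amortized time: given connected vertices $u,v$, return the nearest cutvertex from $u$ towards $v$, or $v$ if there is none.
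\end{lemma}

A \emph{block split} at $z$ replaces a block node $\beta$ adjacent to $z$ by two nodes, both adjacent to $z$, which partition the other neighbours of $\beta$. It is specified by listing the smaller part. A \emph{bridge deletion} removes a block node of degree two.

\begin{lemma}[{\cite[Lemma 17]{HR}}]\label{lem:forest}
A BC-forest with $O(n)$ nodes can be maintained under $O(n)$ block splits and bridge deletions in $O(n\log n)$ total time, so that one can test whether two nodes are connected, and find the next node on the path from one to the other, in $O(1)$ worst-case time.
\end{lemma}

Finally, we record two facts about certificates.

\begin{observation}\label{obs:cert}
\textup{(a)} If the ends of every edge of $G$ outside a spanning subgraph $H$ are joined by $k$ internally disjoint paths in $H$, then $H$ is a $k$-certificate of $G$.
\textup{(b)} If $H\cup F$ is a $k$-certificate of $G$ and $H'$ is a $k$-certificate of $H$, then $H'\cup F$ is a $k$-certificate of $G$.
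\end{observation}
\begin{proof}
For (a), consider an edge of $G-\Phi$ outside $H$. Each element of $\Phi$ lies on at most one of its $k$ paths, so one path survives. For (b), the ends of every edge of $H-\Phi$ are connected in $H'-\Phi$.
\end{proof}

\section{Filters}\label{sec:filter}

Fix two sets of vertices $T\subseteq W$. The vertices of $W$ are \emph{hubs}, and those of $T$ are \emph{roots}. For a graph $J$, let $J[W]+s$ be the graph induced by the hubs, together with a virtual vertex $s$ adjacent to every root. A \emph{core} of $J$ is a nonempty set consisting of the hubs in one component of $J[W]+s$. Thus all components of $J[W]$ that contain a root together form one core, and every other component of $J[W]$ is a core by itself. We call the latter cores \emph{rootless}.

\begin{definition}
A graph is \emph{$(W,T)$-tidy} if
\begin{enumerate}
\item[(i)] every non-isolated vertex is a hub or is adjacent to a hub, and
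\item[(ii)] no connected component contains hubs from two different cores.
\end{enumerate}
\end{definition}

When $T$ is empty, this says that the hubs form a connected dominating set in every component that has an edge.

The input of the \emph{$(W,T)$-filter} is a decremental graph $J$ in whose initial state some hub is adjacent to all other vertices. Its output is a decremental graph $J'$ with the same initial state. The filter keeps a partition of the vertices into \emph{classes}, initially just one, and it has the following invariants between input deletions.
\begin{enumerate}
\item[(I1)] $J'$ consists of the edges of $J$ that have both ends in the same class.
\item[(I2)] Each class is either a single non-hub, or a core of $J$ together with some non-hubs that each have a neighbour in this core.
\end{enumerate}
In particular $J'[W]=J[W]$. When an edge $e$ is deleted from $J$, the filter may \emph{divide} one class. Cores and neighbours below refer to $J-e$.

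\begin{description}
\item[Case 1.] The edge $e$ joined a non-hub $q$ to the core of its class, and $q$ has no neighbour left in that core. Then $A=\{q\}$ becomes a class of its own. We put $X_{12}=\emptyset$.

\item[Case 2.] The edge $e$ joined two hubs, and their core has fallen into two cores $S_1,S_2$. For $i=1,2$, let $X_i$ consist of $S_i$ and those non-hubs of the class that have a neighbour in $S_i$ but none in $S_{3-i}$. Let $X_{12}$ be the rest of the class, that is, the non-hubs with a neighbour in both. Choose the indices so that $|X_1|\le|X_2|$. The class is divided into $A=X_1$ and $X_2\cup X_{12}$.
\end{description}
In all other cases the classes stay as they are. After a division, the filter first deletes from $J'$ the edges other than $e$ that join $A$ to the rest of its former class, in order of their numbers. We say that these edges are deleted \emph{early}. Finally, in every case, it deletes $e$ from $J'$ if $e$ is still there. This restores (I1) and (I2).

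We call $A$ the \emph{small side} of the division. It is at most half of its former class, so \emph{each vertex lies in $O(\log n)$ small sides} of a given filter.

The reason for deleting $e$ last is the following lemma, which covers the intermediate states too.

\begin{lemma}\label{lem:tidy}
Every state of $J'$ is $(W,T)$-tidy.
\end{lemma}
\begin{proof}
Between input deletions, this follows from (I1) and (I2). No edge that is deleted early joins two hubs, so the cores of $J'$ do not change before $e$ is deleted. Components only shrink, so (ii) persists. In Case~1 the vertex $q$ keeps $e$, and the edges deleted early have no hub end. In Case~2 every non-hub of the class keeps its edges to the core of its new class. Hence (i) persists as well.
\end{proof}

\section{Random filters meet small cuts}\label{sec:random}

Let $0<p<1$. A \emph{sample} contains each vertex independently with probability $p$. In this section $J$ is a fixed decremental graph with at most $n+1$ vertices, one of which, the \emph{apex}, is initially adjacent to all others. We use two kinds of random filters on $J$.
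\begin{itemize}
\item In an \emph{opening} filter, $W$ consists of the apex and a sample, and $T=W$.
\item In a \emph{continuing} filter, we are given fixed sets $T'\subseteq W'$, with the apex in $W'$, such that every state of $J$ is $(W',T')$-tidy. Then $W$ consists of $W'$ and a sample. Independently, $T$ contains each vertex of $T'$ with probability $1/2$.
\end{itemize}
An opening filter always has exactly one core, so it never enters Case~2. Put
\[
\delta_0=\lambda^2/p\qquad\text{and}\qquad \delta=4\lambda^6/p^4 .
\]

\begin{lemma}\label{lem:attach}
Whp the following holds for every state of $J$, every core $S$, and every vertex $q$. If at least $\delta_0$ neighbours of $q$ have a neighbour in $S$, then $q$ has a neighbour in $S$.
\end{lemma}
\begin{proof}
Fix the state and $q$. In an opening filter $S=W$, and $\delta_0$ given neighbours all miss the sample with probability at most $e^{-\lambda^2}$.

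In a continuing filter, fix also $T$ and a vertex $w$. Reveal whether $w$ is a hub. If it is, explore its core $S$ by repeatedly choosing an unrevealed neighbour of the part of $J[W]+s$ found so far, and revealing whether it is a hub. Whatever was revealed before, each revealed vertex is a hub with probability at least $p$. Every vertex with a neighbour in $S$ is eventually revealed, and every revealed hub belongs to $S$. So the claim can fail for $S$ only if the first $\lceil\delta_0\rceil$ neighbours of $q$ to be revealed are all non-hubs. This has probability at most $e^{-\lambda^2}$. A union bound over the $O(n^4)$ choices of state, $q$, and $w$ finishes the proof.
\end{proof}

The next lemma is the heart of the argument. A core depends on the sample, so we cannot simply ask how likely the sample is to miss its cut. However, a rootless core turns out to be described, up to few exceptional vertices, by fewer than $\lambda$ of the old roots.

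\begin{lemma}\label{lem:cut}
Whp, in every occurrence of Case~2, we have $|X_{12}|\le\delta$, and at most $\delta$ edges of $J-e$ join $X_1$ to $X_2$.
\end{lemma}
\begin{proof}
The filter is a continuing one. For a state of $J$ and a set $\tau\subseteq T'$ with $|\tau|<\lambda$, let $U$ be the union of the components of $J[W']$ that meet $\tau$, and put
\[
Y=N[U],\qquad Y'=N[W'\setminus U].
\]
A \emph{link} is a set $\{x,y\}$ with $x\in Y$ and $y\in Y'$, where $x$ and $y$ are equal or adjacent. These objects do not depend on the sample, and there are at most $n^{\lambda+3}$ choices of the state and $\tau$. Whp, Lemma~\ref{lem:attach} and the following statements hold for all choices.
\begin{enumerate}
\item[(a)] Every rootless core contains fewer than $\lambda$ vertices of $T'$.
\item[(b)] If a vertex has at least $\delta_0$ neighbours in $Y$, then one of these is a hub. The same holds for $Y'$.
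\item[(c)] If there are at least $\lambda^2/p^2$ pairwise disjoint links, then some link consists of hubs only.
\end{enumerate}
For (a), condition on $W$. There are $O(n^3)$ components of $J[W]$ over all states, and one that contains at least $\lambda$ vertices of $T'$ avoids $T$ with probability at most $2^{-\lambda}$. Each instance of (b) or (c) fails with probability at most $e^{-\lambda^2}$. This allows a union bound, since $\lambda\ge C\ln n$.

Now consider an occurrence of Case~2, and work in the state just after the deletion of $e$. At least one of $S_1,S_2$ is rootless. Call it $S$, and call the other $S^\circ$. Let $D$ be the component of $J$ that contains $S$. A vertex of $X_{12}$, or an edge between $X_1$ and $X_2$, gives a path from $S$ to $S^\circ$. So we may assume that $D$ contains a hub outside $S$.

\emph{Describing $S$.} By condition (i) for $(W',T')$, every vertex of $D$ lies in $N[W']$. Since $S$ is a component of $J[W]$ and $W'\subseteq W$, both $S$ and $D\setminus S$ contain vertices of $W'$. These lie in different components of $J[W']$. By condition (ii), every component of $J[W']$ in $D$ therefore meets $T'$. Take $\tau=S\cap T'$, which is allowed by (a). Then $U=S\cap W'$ and $D\subseteq Y\cup Y'$. Every hub in $Y$ lies in $S$, and no hub in $Y'$ does. Hence
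\begin{equation}\label{eq:sides}
S\subseteq Y\setminus Y'\qquad\text{and}\qquad (W\cap D)\setminus S\subseteq Y'\setminus Y .
\end{equation}

\emph{The exceptional vertices.} No link consists of hubs, since it would join $S$ to a hub outside $S$. By (c), the union $Q$ of a maximal family of disjoint links has fewer than $2\lambda^2/p^2$ vertices, and it meets every link. By (b), a hub in $S$ has fewer than $\delta_0$ neighbours in $Y'$, and a hub outside $S$ has fewer than $\delta_0$ neighbours in $Y$. Form $Q^+$ from $Q$ by adding these neighbours for every hub in $Q$. Then $|Q^+|\le4\lambda^2\delta_0/p^2\le\delta$.

\emph{All other vertices behave as described.} Let $x\in D\setminus Q^+$. Suppose that $x$ has a neighbour $h\in S$. If $x$ were in $Y'$, then $\{h,x\}$ would be a link by~\eqref{eq:sides}. This would force $h\in Q$, and so $x\in Q^+$. Hence $x\in Y\setminus Y'$. In the same way, if $x$ has a neighbour in $S^\circ$, then $x\in Y'\setminus Y$. No vertex does both, so $X_{12}\subseteq Q^+$.

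By the definition of $X_1$ and $X_2$, both ends of an edge between them are non-hubs. One end has a neighbour in $S$ and the other has a neighbour in $S^\circ$. If neither end were in $Q^+$, the edge would be a link that avoids $Q$. So every such edge has an end in $Q^+$. A non-hub of $X_i$ has no neighbour in $S_{3-i}$, while each of its neighbours in $X_{3-i}$ has one. By Lemma~\ref{lem:attach} it has fewer than $\delta_0$ such neighbours. Thus at most $|Q^+|\delta_0\le\delta$ edges join $X_1$ to $X_2$.
\end{proof}

\begin{corollary}\label{cor:few}
Whp, in every division we have $|X_{12}|\le\delta$, and at most $\delta$ of the edges deleted early have no end in $X_{12}$. The filter deletes $O(\delta n\log n)$ edges early in total.
\end{corollary}
\begin{proof}
For Case~2 the first claim is Lemma~\ref{lem:cut}. In Case~1, the vertex $q$ has no neighbour in the core of its class, while each of its remaining neighbours in the class has one. By Lemma~\ref{lem:attach} there are fewer than $\delta_0\le\delta$ of them. Since the graph is simple, a division deletes at most $\delta|A|+\delta\le2\delta|A|$ edges early, and the small sides have total size $O(n\log n)$.
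\end{proof}

\section{Decremental certificates}\label{sec:cert}

We first describe one \emph{round}, which removes at least a constant fraction of the edges of a dense graph from consideration. Fix
\[
K=k(\lambda+1),\qquad p=1/(K\lambda)^2,\qquad B=K\lambda\delta .
\]
Then $\delta=O(k^8\log^{22}n)$ and $B=O(k^9\log^{24}n)$.

\subsection{Pipelines of filters}

For $c=1,\dots,k$ in turn, we build a \emph{pipeline} of $\lambda+1$ filters. Let $G^c$ be obtained from $G$ by removing the hubs of pipelines $1,\dots,c-1$ and adding a new apex adjacent to all remaining vertices. Its deletion sequence begins with the edges at the apex, which are processed during preprocessing. It continues with those deletions of $G$ that concern $G^c$. The first filter of the pipeline is an opening filter on $G^c$. Each later filter is a continuing filter on the output of its predecessor, with the predecessor's hubs and roots as $W'$ and $T'$. All random choices are independent.

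Conditioned on all earlier choices, the input of a continuing filter is a fixed decremental graph, and it is tidy by Lemma~\ref{lem:tidy}. So Corollary~\ref{cor:few} holds whp for all $K$ filters. A root survives $\lambda$ halvings with probability $2^{-\lambda}$, so whp the last filter of each pipeline has no roots.

An edge of $G$ is \emph{sampled} if one of its ends is a hub in some pipeline. An unsampled edge is \emph{hidden} until some filter deletes it early, and it is \emph{exposed} from then on. Let $G_0$ and $F$ be the spanning subgraphs of the current graph $G$ formed by the sampled and by the exposed edges.

\begin{lemma}\label{lem:round}
Whp, $G_0$ starts with at most $m_0=12m/(K\lambda^2)+\lambda n$ edges, $O(K\delta n\log n)$ edges are ever exposed, and $G_0\cup F$ is a $k$-certificate of $G$ after preprocessing and after each deletion.
\end{lemma}
\begin{proof}
Each vertex of $G$ is a hub with probability at most $Kp$, independently of the others. The sum of the degrees of the hubs has expectation at most $2Kpm=2m/(K\lambda^2)$, and its terms lie in $[0,n]$. The Chernoff bound gives the first claim. Corollary~\ref{cor:few} gives the second.

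Let $ab$ be a hidden edge. It is present in the output of the last filter of every pipeline $c$. That graph is tidy and has no roots, so $a$ and $b$ have neighbours in the same component of the subgraph induced by the hubs. Its apex is isolated. Hence $G$ has a path from $a$ to $b$ of length at least two whose inner vertices are hubs of pipeline $c$. All its edges are sampled. Different pipelines have disjoint sets of hubs, so Observation~\ref{obs:cert}(a) applies.
\end{proof}

\subsection{Running a filter on the sampled edges}

So far, a filter is a process on all edges. Its divisions, however, depend only on edges with a hub end, and deleting any other edge never causes a division. We can therefore run each filter exactly while storing only the sampled edges and the edges at the apex. Let $M=m_0+n$ bound their number.

\begin{lemma}\label{lem:run}
In $O(M\log^2n)$ total time, a filter can compute its output sequence restricted to the stored edges, and list $A$ and $X_{12}$ for every division.
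\end{lemma}
\begin{proof}
Keep the stored edges of $J'$ in adjacency lists. Keep a label for each vertex, and a vertex list and a size for each class. For each non-hub, keep a counter of its edges to hubs in $J'$. These hubs form part of the core of its class, so the counters detect Case~1. To detect Case~2, apply Lemma~\ref{lem:hdt} to $J'[W]+s$.

In Case~2, search the two new components of $J'[W]+s$ in lockstep from the ends of $e$, as in~\cite{ES}, examining all stored edges at every vertex visited. Stop when one search is complete, say that of $S_j$. The time is proportional to one plus the number of edge ends in the completed component. This is at most half the number in the component before $e$ was deleted. These numbers never increase, so the searches take $O(M\log n)$ time in total.

The completed search tells us, for each non-hub of the class adjacent to $S_j$, how many neighbours it has in $S_j$. Comparing with the counters yields $X_j$ and $X_{12}$, and hence the size of $X_{3-j}$. If $X_{3-j}$ is the small side, then the class has at most $2|X_j|+|X_{12}|$ vertices, and we can list $X_{3-j}$ within the same time bound.

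In both cases we give $A$ a new label, and scan the stored edges at $A$ to find those that are deleted early. We sort them, remove them, and adjust the counters. Each vertex lies in $O(\log n)$ small sides and each edge is removed once, so this takes $O(M\log n)$ time in total.
\end{proof}

\subsection{Finding the hidden edges of a cut}

It remains to find the hidden edges that a filter deletes early. The sketch below is a variant of the one in~\cite{AKL}. Write $\vol(A)$ for the sum of the initial degrees in $G$ of the vertices of $A$.

\begin{lemma}\label{lem:sketch}
After $O(m+nB)$ preprocessing time, a set $I$ of edges of $G$ can be maintained under removals, in $O(1)$ time each, and under the following query. Given a vertex set $A$ that at most $\delta$ edges of $I$ leave, list these edges in $O(B|A|+\delta\vol(A)/B)$ time. For a fixed sequence of polynomially many operations, all answers and time bounds hold whp.
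\end{lemma}
\begin{proof}
Give each edge a random bucket in $\{1,\dots,B\}$ and a random $\lambda$-bit signature. For each vertex $v$ and bucket $j$, keep a doubly linked list of the edges of $I$ at $v$ in bucket $j$, and the XOR of their signatures. By the Chernoff bound, whp each list of $v$ has length $O(\deg(v)/B+\lambda)$.

To answer a query, compute for each bucket the XOR of the stored values over $v\in A$. Edges inside $A$ cancel. The result is zero if no edge of the bucket leaves $A$, and otherwise it is nonzero with probability $1-2^{-\lambda}$. For each of the at most $\delta$ buckets with a nonzero result, scan its lists at the vertices of $A$. The time is $O(B|A|+\delta(\vol(A)/B+\lambda|A|))$, and $\delta\lambda\le B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cert}]
We first implement one round. Keep the hidden edges in a single structure from Lemma~\ref{lem:sketch}, and sort all adjacency lists by radix sort in $O(m+n)$ time. Deleting a hidden or exposed edge from $G$ takes $O(1)$ time. Deleting a sampled edge starts a pass through each pipeline that contains it, one filter after the other, using Lemma~\ref{lem:run}. All filters together take $O(KM\log^2n)=O(m+nK\lambda^3)$ time.

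Whenever a filter performs a division, we at once expose the hidden edges that it deletes early. An edge that this filter has deleted from its output before the division is thus no longer hidden: it was deleted from $G$, or it was exposed at an earlier division of this filter or of one of its predecessors. By (I1), the hidden edges leaving $A$ are therefore exactly the hidden edges that this division deletes early.

We find them in two steps. First, for each of the at most $\delta|A|$ pairs in $A\times X_{12}$, we use binary search to see whether it is a hidden edge, and expose it if so. By Corollary~\ref{cor:few}, at most $\delta$ hidden edges now leave $A$. Second, we list these by Lemma~\ref{lem:sketch} and expose them. Until the first error, the operations on the sketch are determined by the deletion sequence and by the hubs and roots. They are independent of the buckets and signatures, so the lemma applies.

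Each vertex lies in $O(K\log n)$ small sides over all filters. The two steps therefore take total time
\[
O\big(K\log n\cdot(\delta n\log n+Bn+\delta m/B)\big)=O(m+nK\lambda B).
\]
So a round maintains $F$ in $O(m+nk^{10}\log^{26}n)$ time, and it exposes $O(nk^9\log^{24}n)$ edges.

Once the hubs are chosen, $G_0$ is a fixed decremental graph. Its initial number of edges is at most $m/4+\lambda n$, which is at most $m/2$ if $m\ge4\lambda n$. Apply a new round to $G_0$, with fresh randomness, and repeat until fewer than $4\lambda n$ edges are left. There are $O(\log n)$ rounds, and their numbers of edges add up to $O(m)$. Let $H$ be the union of the last graph and the graphs $F$ of all rounds. By Lemma~\ref{lem:round} and Observation~\ref{obs:cert}(b), it is a $k$-certificate of $G$. Summing over the rounds gives the stated bounds.
\end{proof}

\section{Biconnectivity and nearest cutvertex in constant time}\label{sec:query}

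The certificate receives insertions, and a fully dynamic structure for it could not have both polylogarithmic update time and constant query time~\cite{PD}. But these insertions never change its blocks, which lets us maintain the BC-forest explicitly.

\begin{lemma}\label{lem:track}
Let $H$ be a graph on $n$ vertices that undergoes edge deletions, and insertions of edges whose ends lie in a common block. Suppose that $L$ edges are ever in $H$. In $O((L+n)\,t(n))$ total time we can maintain the BC-forest of $H$ by a sequence of $O(n)$ block splits and bridge deletions, and answer queries for biconnectivity and for the nearest cutvertex in $O(1)$ worst-case time.
\end{lemma}
\begin{proof}
Store $H$ as in Lemma~\ref{lem:hnrs}, and its BC-forest as in Lemma~\ref{lem:forest}. Record the number of vertices of each block. For distinct connected vertices $u$ and $v$, the path in the forest begins $u,\beta,w$, and we find $\beta$ and $w$ in constant time. If $w\ne v$, then $w$ is the nearest cutvertex. If $w=v$, then $u$ and $v$ are biconnected when $\beta$ has at least three vertices, and $uv$ is a bridge otherwise.

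We also store each edge $xy$ of each block $\beta$ in a balanced search tree, under the keys $(\beta,x,y)$ and $(\beta,y,x)$. This lets us list the vertices of a block, or the edges of a block at a given vertex, in $O(\log n)$ time per item. An insertion leaves the forest unchanged and only adds an edge to its block.

Suppose that an edge $uv$ of block $\beta$ is deleted. If $\beta$ has two vertices, this is a bridge deletion. Otherwise the blocks of $\beta-uv$ form a chain from $u$ to $v$, possibly of length one. Its cutvertices $z_1,\dots,z_j$ are exactly the vertices that separate $u$ from $v$, and we find them in order with $j+1$ queries to Lemma~\ref{lem:hnrs}. Put $z_0=u$. For $i=1,\dots,j$, we split the remainder of the chain at $z_i$, as follows.

Search it in lockstep from $z_{i-1}$ and from $v$, never continuing from $z_i$. When one search ends, it has found all edges of one part, and we move these to a new block name. If this part has more vertices than the other, we can also list the other within the same time. Then we perform the block split in the forest. The time is $O(\log n)$ times the smaller of the two numbers of edges.

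Let $e_\beta$ be the number of edges in block $\beta$. An insertion raises $\sum_\beta e_\beta\log_2e_\beta$ by $O(\log n)$, and a split lowers it by at least the smaller of the two numbers of edges. So all splits take $O(L\log^2n)$ time. Finally, each split lowers $\sum_\beta(|\beta|-2)$ by one, and each bridge deletion lowers $\sum_\beta(|\beta|-1)$ by one. Both sums start below $n$ and never increase, so there are $O(n)$ operations on the forest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Maintain a $2$-certificate $H$ by Theorem~\ref{thm:cert}, and apply Lemma~\ref{lem:track} to it. A $2$-certificate has the same BC-forest as $G$, so the answers are those for $G$.

When an edge $e$ is deleted from $G$, we first insert the new edges of the certificate, and then delete $e$ if it is in $H$. During the insertions, $H$ lies between the old certificate and the old graph $G$. It therefore has the same blocks as the old $G$, and the ends of each inserted edge lie in a common block, as the lemma requires. With $L=O(n\log^{25}n)$, the total time is $O(m+n\log^{27}n+L\,t(n))=O(m+n\log^{28}n)$.
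\end{proof}

\section{Conclusion and implications}\label{sec:concl}

Theorem~\ref{thm:main} also covers vertex deletions within the same total time, since a vertex can be deleted edge by edge. We give two further consequences.

\paragraph{Implications for graphs with $r$-divisions.} The two reasons for linear time, small boundaries and high density, can be mixed in one graph. The next statement is Theorem~\ref{thm:main} when $G_1$ is empty, and gives the bound of~\cite{HR} when $G_2$ is empty.

\begin{corollary}\label{cor:hybrid}
Let $G$ be the edge-disjoint union of a graph $G_1$, given with a suitable pair $(\mathcal A,\mathcal R)$, and an arbitrary graph $G_2$ on $b$ vertices. Suppose that every vertex they share is a boundary vertex of $\mathcal A$. Then Theorem~\ref{thm:main} holds for $G$ with total time $O(m+n+b\log^{28}n)$.
\end{corollary}
\begin{proof}
We use the following parts of the construction in~\cite{HR}. Each region of $\mathcal A$ supplies a patch, which is its BC-forest compressed with respect to its boundary. The patches, and constant-time queries within the regions, are maintained in linear total time. The total size of the patches and their total number of updates are $O(n/(t(n)\log n))$ (Theorems~16 and~20 there). The top level glues the patches along the boundary vertices. If the result has size $N$ and receives $O(N)$ updates, the top level takes $O(N\,t(N)\log N)$ time (Lemmas~13 and~17 there). A query in $G$ reduces to $O(1)$ queries to the top level and to the regions (Lemmas~10 and~19 there). These statements about the top level do not use the sizes of the individual regions.

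Add $G_2$ as one more region, with all its vertices on the boundary. Nothing in it is compressed, so its patch is its BC-forest. This has size $O(b)$ and undergoes $O(b)$ block splits and bridge deletions. We maintain it as in the proof of Theorem~\ref{thm:main}, after padding $G_2$ to at least $\sqrt n$ vertices so that the error probability is polynomially small in $n$. The additional cost at the top level is $O(b\,t(n)\log n)$.
\end{proof}

\paragraph{Implications for higher connectivity.} By Menger's theorem, a $k$-certificate preserves, for every pair of vertices, whether it is joined by $k$ internally disjoint paths, and whether it is joined by $k$ edge-disjoint paths. Applying a fully dynamic structure to the certificate of Theorem~\ref{thm:cert} gives the following.

\begin{corollary}
Suppose that pairwise $k$-vertex connectivity, or pairwise $k$-edge connectivity, can be maintained fully dynamically with amortized update time $u(n)\ge1$, starting from the empty graph. Then it can be maintained decrementally, whp and with the same query time, in $O(m)+n\,u(n)(k\log n)^{O(1)}$ total time.
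\end{corollary}

For example, Jin and Sun~\cite{JS} support $k$-edge connectivity in $n^{o(1)}$ time per update and query, for constant $k$. This gives total time $O(m)+n^{1+o(1)}$, where~\cite{AKL} states $O(m)+\tilde O(n^{3/2})$.

It remains open here whether Theorem~\ref{thm:main} can be made deterministic, and how much of the additive term is necessary.

\appendix

\section{Graphs of low density}\label{sec:low}

When we can afford $O(\log n)$ time per edge, the edges of a cut can be found by scanning, and it no longer matters whether the cut is small.

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $h=\lceil\log_2(2+m/n)\rceil$. Put $R_0=G$, and for $j<h$ let $R_{j+1}$ contain each edge of $R_j$ independently with probability $1/2$. Let $F_j$ consist of the current edges of $R_j\setminus R_{j+1}$ whose ends have no common block in the current graph $R_{j+1}$. An edge leaves $F_j$ only by being deleted. Put $H_h=R_h$ and $H_j=H_{j+1}\cup F_j$.

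The ends of an edge of $R_j$ outside $R_{j+1}\cup F_j$ lie in a common block of $R_{j+1}$ and are not adjacent there. So they are joined by two internally disjoint paths in $R_{j+1}$. By Observation~\ref{obs:cert} and induction, $H_j$ is a $2$-certificate of $R_j$. We apply Lemma~\ref{lem:track} to every $H_j$. Each deletion is processed for $j=h,\dots,0$, with insertions first, as in the proof of Theorem~\ref{thm:main}. The structure for $H_0$ answers the queries.

\emph{The size of $F_j$.} Condition on $R_j$. List its edges in reverse order of deletion, starting with those that are never deleted, and reveal in this order whether they belong to $R_{j+1}$. Call an edge \emph{open} if its ends have no common block in the graph formed by the previously revealed edges of $R_{j+1}$. Those edges are present whenever it is, so only open edges can ever enter $F_j$.

An open edge that turns out to be in $R_{j+1}$ either joins two components and creates one block, or merges at least two blocks. The former happens fewer than $n$ times, and hence so does the latter. Every open edge is in $R_{j+1}$ with probability $1/2$, whatever was revealed before. So the expected number of open edges outside $R_{j+1}$ equals the expected number inside, which is less than $2n$. Also, $R_h$ starts with at most $n$ edges in expectation. Thus each $H_j$ ever contains $O(nh)$ edges in expectation, and Lemma~\ref{lem:track} takes $O(nh^2t(n))$ expected time over all $j$.

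\emph{Maintaining $F_j$.} Each edge of $R_j$ outside $R_{j+1}\cup F_j$ has both ends in one block $\beta$ of $R_{j+1}$. We keep it in two lists, one for each pair of $\beta$ and an end of the edge. The lists are found through a search tree. Suppose that the structure for $H_{j+1}$ splits $\beta$ at $z$, and let $\beta_1$ be the part with fewer vertices, including $z$. Scan the lists of the vertices of $\beta_1\setminus\{z\}$, and reassign these lists to $\beta_1$. A scanned edge with its other end outside $\beta_1$ moves to $F_j$. A scanned edge whose other end is $z$ moves to a new list for the pair $(\beta_1,z)$. A bridge has no edges in its lists, so bridge deletions need no work.

Since $|\beta_1|-1\le(|\beta|-1)/2$, each edge is scanned $O(\log n)$ times. It is kept in lists for only one value of $j$. For each $j$, the parts $\beta_1$ have total size $O(n\log n)$, and each of their vertices costs one operation on the search tree. Maintaining all $F_j$ therefore takes $O(m\log n+nh\log^2n)$ time.
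\end{proof}

\end{document}
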